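\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{\textbf{A short proof of permanence and cyclicity for inner functions in $\Po^t(\mu)$-spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a class of $\Po^t(\mu)$-spaces on the unit disk, Limani and Malman factored every inner function into a cyclic part and a part which persists under norm limits. We give a short, self-contained proof of their theorem, valid for all $t>0$ and covering also its later extension by Malman. Permanence, and the fact that $\Po^t(\mu)$ is a space of analytic functions, come from one application of the maximum principle. For cyclicity, the required outer multiplier is obtained by differentiating an explicit infimum. The Corona theorem, the Roberts decomposition and linear programming are not used.
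\end{abstract}

\section{Introduction}

Fix $t\in(0,\infty)$ and a finite positive Borel measure on the closed unit disk of the form
\[
d\mu=d\mu|\D+\omega\,dm,
\]
where $m$ is the normalized Lebesgue measure on the unit circle $\T$. We write $\Po^t(\mu)$ for the closure of the analytic polynomials in $L^t(\mu)$, and $[f]$ for the closure of the polynomial multiples of $f\in\Po^t(\mu)$. The function $f$ is \textit{cyclic} if $[f]=\Po^t(\mu)$. To a finite positive measure $\nu$ on $\T$, singular or not, we attach the function
\[
S_\nu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big),\qquad z\in\D.
\]
The inner functions are the products $\theta=BS_\nu$, with $B$ a Blaschke product and $\nu$ singular. In a Hardy space, only the constant ones are cyclic. In a Bergman space there are many more, and they were characterized by Korenblum \cite{Kor77,Kor81} and Roberts \cite{Rob}. Limani and Malman \cite{LM} showed that both types of behaviour occur when $\mu$ has mass on the disk as well as on the circle. The aim of this note is a simple proof of their result.

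Put $\kappa(x)=x\log(e/x)$ and $\kappa(0)=0$, so that $\kappa$ is increasing and concave on $[0,1]$. For an open set $U\subsetneq\T$, let
\[
\ent(U)=\sum_I\kappa(|I|),
\]
where $I$ runs over the components of $U$ and $|I|=m(I)$. A non-empty closed set $K\subseteq\T$ is a \textit{Beurling-Carleson set} if $\ent(\T\setminus K)<\infty$. Following \cite{Mal}, we call such a set \textit{associated} (to $\omega$) if moreover
\[
\int_K W\,dm<\infty,\qquad\text{where } W=\log^+(1/\omega):\T\to[0,\infty].
\]
Equivalently, $\int_K\log\omega\,dm>-\infty$. Every Beurling-Carleson set of Lebesgue measure zero is associated. In this language, the hypotheses of \cite{LM} read as follows.

\begin{enumerate}
\item[(A)] The weight $\omega$ vanishes outside a countable union $E=\bigcup_kE_k$ of associated sets of positive measure.
\item[(B)] There are $-1<\beta\le\alpha$ such that, for all analytic polynomials $p$,
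\[
\int_\D|p|^t(1-|z|)^\alpha dA\lesssim\int_\D|p|^td\mu\lesssim\int_\D|p|^t(1-|z|)^\beta dA.
\]
\end{enumerate}
Here $dA$ is area measure. By (B), every element of $\Po^t(\mu)$ is analytic in $\D$. The first theorem says that, under (A), this analytic function determines the element.

\begin{thm}\label{analytic}
If $\mu$ satisfies (A) and (B), then $\Po^t(\mu)$ is a space of analytic functions on $\D$: the map $f\mapsto f|\D$ is injective.
\end{thm}

Let $\N^+$ be the Smirnov class. An inner function $\theta$ has the \textit{permanence property} if
\begin{enumerate}
\item[(P)] whenever $f\in[\theta]$ and $f|\D\in\N^+$, we have $(f|\D)/\theta\in\N^+$.
\end{enumerate}
If $\theta$ is not constant, then $1/\theta\notin\N^+$, so (P) implies that $[\theta]$ is a proper subspace. The associated sets decide between permanence and cyclicity.

\begin{thm}\label{permanence}
Let $\mu$ satisfy (B), and let $\theta=BS_\nu$ be an inner function. If $\nu$ is concentrated on a countable union of associated sets, then $\theta$ has property (P).
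\end{thm}

\begin{thm}\label{cyclicity}
Let $\mu$ satisfy (B). If the singular measure $\nu$ vanishes on every associated set, then $S_\nu$ is cyclic in $\Po^t(\mu)$.
\end{thm}

To recover the formulation in \cite{LM}, write $\nu=\nu_\C+\nu_\K$, where $\nu_\C$ is concentrated on countably many Beurling-Carleson sets of Lebesgue measure zero, and $\nu_\K$ charges no such set.

\begin{cor}\label{main}
Let $t\in(0,\infty)$, let $\mu$ satisfy (B), and let $\theta=BS_\nu$ be an inner function.
\begin{enumerate}
\item[(i)] If (A) holds, then $\theta_0=BS_{\nu_\C}S_{\nu_\K|E}$ has property (P). In particular, $[\theta_0]$ is proper unless $\theta_0$ is constant.
\item[(ii)] If $\omega\,dm$ is concentrated on a closed set $F\subseteq\T$, then $S_{\nu_\K|\T\setminus F}$ is cyclic.
\end{enumerate}
Consequently, if (A) holds with a single Beurling-Carleson set $E$, then $\theta$ is the product of $\theta_0$ and the cyclic function $S_{\nu_\K|\T\setminus E}$, and $[\theta]=[\theta_0]$.
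\end{cor}

Parts (i) and (ii) are Theorems 1.2 and 1.3 of \cite{LM}, the former being stated there for $t\ge1$. The case of a single set $E$ is the main result, Corollary 1.4, of that paper. Theorem \ref{analytic} is the first assertion of \cite[Theorem 1.1]{LM}. The remaining assertions of that theorem, on non-tangential limits and the index, are quoted there from \cite{ARS}, and we neither use nor reprove them. Theorems \ref{permanence} and \ref{cyclicity} are, for standard weights $d\mu|\D=(1-|z|)^\alpha dA$, essentially due to Malman \cite{Mal}. For $\omega=0$ they give the Korenblum-Roberts theorem. Our contribution thus lies in the proofs, which we now compare with the earlier ones.

Cyclicity is the harder part. In \cite{LM} it is derived from Roberts' decomposition of $\nu$ and a quantitative Corona theorem. For spaces without a boundary weight, Bergqvist, Limani and Malman \cite{BLM} removed the Corona theorem. They keep the decomposition, and build from it outer functions whose products with $S_\nu$ grow slowly and tend to $1$ pointwise. Malman's proof in \cite{Mal} combines Korenblum's premeasures and linear programming with a duality theorem of Bergqvist and Malman \cite{BM} on distributing mass under a pointwise bound. We too multiply $S_\nu$ by an outer function, but we obtain it from the single formula \eqref{G} below. That formula is a variant of the Hausdorff functional of \cite{BM}, and the compactness step which follows it is adapted from the same paper. The simplification comes from putting $\nu$ into the functional and letting an endpoint vary: the derivative then satisfies the constraints in the disk and on the circle at once, with no decomposition and no duality theorem. The underlying device is familiar from other settings. Shortest path lengths solve systems of difference inequalities, and Frostman's lemma on the line can be proved by taking the Hausdorff content of initial segments of a set as a distribution function.

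The proof of analyticity in \cite{LM} rests on Khrushchev's harmonic measure estimate \cite{Khr} and the Khinchin-Ostrowski theorem. Permanence is obtained there from Cauchy duality and smooth approximation in model spaces; see also \cite{LM2}. We instead work in a subdomain of $\D$ which meets $\T$ along a Beurling-Carleson set, and absorb the growth of our functions with Carleson's logarithmic distance function \cite{Car}. This is a known approach, for which see \cite{Khr} and especially Limani's treatment of growth spaces in \cite{Lim}; see also \cite{BBC,Mal} for related permanence results. In the form given here it needs neither conformal maps nor harmonic measure, and one inequality yields both Theorem \ref{analytic} and Theorem \ref{permanence}.

Section \ref{sec2} contains that inequality and the proof of Theorem \ref{analytic}. Permanence is deduced in Section \ref{sec3}, and cyclicity is proved in Section \ref{sec4}. Only textbook analysis and the basic factorization theory in \cite[Chapter II]{Gar} are assumed.

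\section{A majorization estimate and irreducibility}\label{sec2}

From now on (B) is in force. We abbreviate $X=\Po^t(\mu)$ and $\|f\|=(\int|f|^td\mu)^{1/t}$, and we denote Poisson integrals by $P[\,\cdot\,]$, so that $\log|S_\nu|=-P[\nu]$.

The first inequality in (B) and the sub-mean value property of $|p|^t$ give
\begin{equation}\label{growth}
|f(z)|\le C(1-|z|)^{-a}\Big(\int_\D|f|^td\mu\Big)^{1/t},\qquad z\in\D,\quad a=\frac{2+\alpha}{t},
\end{equation}
for polynomials $f$. Hence each $f\in X$ has an analytic representative in $\D$ obeying \eqref{growth}, and convergence in $X$ implies locally uniform convergence. On $\T$, the symbol $f$ always refers to the values of $f$ as an element of $L^t(\mu)$. The Fej\'er means of a function $h\in H^\infty$ converge to $h$ boundedly and $\mu$-almost everywhere. Therefore $H^\infty\subseteq X$ and $fH^\infty\subseteq[f]$ for $f\in X$. It is also clear that $hX\subseteq[h]$ for $h\in H^\infty$.

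The following estimate controls the result of dividing by $S_\sigma$.

\begin{prop}\label{majorant}
Let $K$ be an associated set and $f\in X$. There is a function $\psi\in L^1(m)$ with the following property. If $\sigma$ is a finite positive measure on $K$ whose absolutely continuous part has bounded density, and if $f\in[S_\sigma]$, then $\log^+|f/S_\sigma|$ is $m$-integrable on $K$, and
\begin{equation}\label{key}
\log|f/S_\sigma|\le\log^+|f|+\tfrac12\sigma(K)+P\big[\psi+1_K\log^+|f/S_\sigma|\big]\quad\text{in }\D.
\end{equation}
\end{prop}

\begin{proof}
Let $d(z)=\dist(z,K)$ and
\[
\Omega=\{z\in\D:d(z)^2<4(1-|z|)\}.
\]
This open set contains $0$, and $\partial\Omega\cap\T\subseteq K$. We have
\begin{equation}\label{outside}
P[\sigma](z)\le\frac{1-|z|^2}{d(z)^2}\,\sigma(K)\le\tfrac12\sigma(K),\qquad z\in\D\setminus\Omega,
\end{equation}
so \eqref{key} holds outside $\Omega$ for any $\psi\ge0$.

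Define $\psi_0=\log(4/d)$ on $\T\setminus K$ and $\psi_0=0$ on $K$. Then $\psi_0\ge0$, and its integral over an arc $I$ complementary to $K$ is $O(\kappa(|I|))$. Thus $\psi_0\in L^1(m)$. Let $z\in\partial\Omega\cap\D$ and $\delta=1-|z|$, so that $d(z)=2\sqrt\delta>2\delta$. On the arc of measure $\delta/\pi$ centered at $z/|z|$ we have $|\zeta-z|\le2\delta$. There, consequently, $0<d(\zeta)<4\sqrt\delta$ and the Poisson kernel is at least $1/(4\delta)$. It follows that
\begin{equation}\label{barrier}
P[\psi_0](z)\ge\frac1{8\pi}\log\frac1{1-|z|},\qquad z\in\partial\Omega\cap\D.
\end{equation}
With $C$ and $a$ from \eqref{growth}, we set $\psi=\log^+\big(C(\|f\|+1)\big)+8\pi a\psi_0$. This function does not depend on $\sigma$.

Choose polynomials $p_n$ with $\|S_\sigma p_n\|\le\|f\|+1$ and $\sum_n\|S_\sigma p_n-f\|^t<\infty$. We claim that
\begin{equation}\label{poly}
\log|p_n|\le\tfrac12\sigma(K)+P[v_n]\quad\text{in }\Omega,\qquad v_n=\psi+1_K\log^+|p_n|.
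\end{equation}
On $\partial\Omega\cap\D$ this inequality follows from \eqref{growth}, applied to $S_\sigma p_n$, together with \eqref{outside} and \eqref{barrier}. Next, $v_n$ is lower semicontinuous on $\T$, because $\psi$ tends to $+\infty$ as $K$ is approached from its complement. Hence
\[
\liminf_{z\to\zeta}P[v_n](z)\ge v_n(\zeta)\ge\log|p_n(\zeta)|,\qquad\zeta\in K.
\]
This accounts for all of $\partial\Omega$, and the maximum principle for subharmonic functions gives \eqref{poly}.

Finally, $|S_\sigma|$ is essentially bounded below on $\T$, so $\sum_n|p_n-f/S_\sigma|^t\in L^1(\omega\,dm)$. Thus $\Phi=\sup_n|p_n|$ belongs to $L^t(\omega\,dm)$. As $\omega>0$ $m$-almost everywhere on $K$, we also have $p_n\to f/S_\sigma$ $m$-almost everywhere on $K$. The inequality $t\log^+\Phi\le\Phi^t\omega+W$ shows that $\log^+\Phi$ is integrable on $K$. We may therefore let $n\to\infty$ in \eqref{poly} by dominated convergence, which proves \eqref{key} in $\Omega$.
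\end{proof}

Theorem \ref{analytic} asserts that the closed subspace
\[
X_0=\{f\in X:f|\D=0\}
\]
is trivial. We need a standard fact about this subspace, which does not depend on (A).

\begin{lemma}\label{module}
The space $X_0$ is invariant under multiplication by $L^\infty(m)$.
\end{lemma}

\begin{proof}
Let $f\in X_0$ be the limit of the polynomials $p_n$. Then $p_n\to0$ locally uniformly in $\D$, and the same is true of the polynomials $q_n=(p_n-p_n(0))/z$. Since $|q_n|\le2|p_n-p_n(0)|$ for $|z|\ge1/2$, we get $q_n\to0$ in $L^t(\mu|\D)$, while $q_n\to\overline zf$ in $L^t(\omega\,dm)$. So $X_0$ is invariant under $\overline z$ as well as $z$. The lemma follows on approximating a function in $L^\infty(m)$ by its Fej\'er means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Suppose that $X_0$ has a non-zero element. By (A), its modulus is bounded away from zero on a set $H$ with $|H|>0$ which lies in an associated set $K$. Lemma \ref{module} gives $1_H\in X_0$. We apply Proposition \ref{majorant} to
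\[
f=1-1_H,\qquad d\sigma=N1_H\,dm,\quad N>0.
\]
This is allowed because $S_\sigma$ is invertible in $H^\infty$, so that $[S_\sigma]=X$. We have $f=1$ in $\D$ and $|f/S_\sigma|\le1$ almost everywhere on $\T$. At the origin, \eqref{key} becomes
\[
N|H|\le\tfrac12N|H|+\int_\T\psi\,dm,
\]
which is false for large $N$.
\end{proof}

\section{Permanence of inner factors}\label{sec3}

We now use Proposition \ref{majorant} with singular $\sigma$. Recall that an analytic function $f$ in $\D$ belongs to $\N^+$ if and only if $\log|f|$, or equivalently $\log^+|f|$, is majorized by the Poisson integral of an integrable function.

\begin{proof}[Proof of Theorem \ref{permanence}]
Let $f\in[\theta]$ with $f|\D\in\N^+$. We may assume that $f|\D\not\equiv0$. Let $\nu_f$ be the singular measure in its canonical factorization. If $K$ is an associated set, then $f\in[\theta]\subseteq[S_{\nu|K}]$. By \eqref{key} and the criterion just recalled, $(f|\D)/S_{\nu|K}\in\N^+$, that is, $\nu_f\ge\nu|K$. Countably many such sets carry $\nu$, so $\nu_f\ge\nu$. Moreover, $f$ is a locally uniform limit of multiples of $B$, and so it vanishes at the zeros of $B$ with at least the same multiplicities. Hence $BS_\nu$ divides the inner factor of $f|\D$.
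\end{proof}

Part (i) of Corollary \ref{main} is a special case. Indeed, $\nu_\C+\nu_\K|E$ is carried by the sets $E_k$ and countably many Beurling-Carleson sets of measure zero, all of which are associated.

\section{Cyclicity of singular inner functions}\label{sec4}

We shall approximate $1$ by quotients $S_\nu/S_{g\,dm}$, where $g$ is a bounded non-negative function with the same total mass as $\nu$. To control such a quotient on the circle we need a pointwise bound on $g$. To control it in the disk we need $g\,dm$ not to exceed $\nu$ by much on any arc. The next proposition provides both.

\begin{prop}\label{mass}
Suppose that $\nu$ vanishes on every associated set, and let $\eps>0$. There is a bounded function $g$ on $\T$ such that $0\le g\le\eps W$, $\int_\T g\,dm=\nu(\T)$, and
\begin{equation}\label{arcs}
\int_Ig\,dm\le\nu(I)+2\eps\kappa(|I|)\quad\text{for every open arc }I.
\end{equation}
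\end{prop}

\begin{proof}
Identify $\T$ with $[0,1]$, the endpoints being glued together. Put $W_n=\min(W,n)$ and
\begin{equation}\label{G}
G_n(x)=\inf_U\Big\{\nu(U)+\eps\ent(U)+\eps\int_{(0,x)\setminus U}W_n\,dm\Big\},\qquad0\le x\le1,
\end{equation}
where $U$ runs over the open subsets of $(0,x)$. One may think of $G_n(x)$ as the least cost of travelling from $0$ to $x$, when walking costs $\eps W_n\,dm$ and jumping over an interval $I$ costs $\nu(I)+\eps\kappa(|I|)$. We have $G_n(0)=0$ and, for $I=(x,y)\subseteq(0,1)$,
\begin{equation}\label{increments}
0\le G_n(y)-G_n(x)\le\min\Big\{\eps\int_IW_n\,dm,\ \nu(I)+\eps\kappa(|I|)\Big\}.
\end{equation}
For the lower bound, replace a competitor $U$ for $G_n(y)$ by $U\cap(0,x)$. For the two upper bounds, note that if $U$ is a competitor for $G_n(x)$, then both $U$ and $U\cup I$ are competitors for $G_n(y)$.

By \eqref{increments}, $G_n$ is Lipschitz, and its derivative $g_n$ satisfies $0\le g_n\le\eps W_n$ almost everywhere. It also satisfies \eqref{arcs}, since removing the point $0$ cuts an open arc into at most two intervals. Its integral is $G_n(1)$. If $G_n(1)\ge\nu(\T)$ for some $n$, we take $g=cg_n$ with a suitable $c\in[0,1]$, and we are done.

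Suppose instead that $G_n(1)<\nu(\T)$ for all $n$. Then $\nu(\T)>0$, and there are open sets $U_n\subseteq(0,1)$ with
\begin{equation}\label{cheap}
\nu(U_n)+\eps\ent(U_n)+\eps\int_{\T\setminus U_n}W_n\,dm<\nu(\T).
\end{equation}
List the components $I_{n,1},I_{n,2},\dots$ of $U_n$ by non-increasing length, padding a finite list with the empty interval $(0,0)$. After passing to a diagonal subsequence, the endpoints of $I_{n,j}$ converge for each $j$. The limiting open intervals $I_j$, some of which may be empty, are disjoint. Let $U$ be their union. Each point of $U$ lies in $U_n$ for all large $n$, and $|I_{n,j}|\to|I_j|$, so Fatou's lemma gives
\[
\nu(U)\le\liminf_n\nu(U_n),\qquad\ent(U)\le\liminf_n\ent(U_n).
\]
Since $|I_{n,j}|\le1/j$, we have for every $J\ge1$
\[
|U_n\setminus U|\le\sum_{j\le J}|I_{n,j}\setminus I_j|+\frac{\ent(U_n)}{\log(eJ)}.
\]
The entropies are bounded by \eqref{cheap}, and hence $|U_n\setminus U|\to0$. For $n\ge k$,
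\[
\int_{\T\setminus U}W_k\,dm\le\int_{\T\setminus U_n}W_n\,dm+k|U_n\setminus U|.
\]
Letting first $n\to\infty$ and then $k\to\infty$, we conclude from \eqref{cheap} that
\begin{equation}\label{limit}
\nu(U)+\eps\ent(U)+\eps\int_{\T\setminus U}W\,dm\le\nu(\T).
\end{equation}
In particular $\T\setminus U$ is an associated set, so $\nu(U)=\nu(\T)>0$. But then $U$ is non-empty and $\ent(U)>0$, which contradicts \eqref{limit}.
\end{proof}

It is well known that a bound such as \eqref{arcs} implies a growth estimate for the Poisson integral (see \cite{Kor75}). We include a short proof.

\begin{lemma}\label{poisson}
Let $c>0$, and let $\lambda$ be a real measure on $\T$ with $\lambda(\T)=0$ and $\lambda(I)\le c\kappa(|I|)$ for all open arcs $I$. Then
\[
P[\lambda](z)\le c\log\frac{2e}{1-|z|},\qquad z\in\D.
\]
\end{lemma}

\begin{proof}
The Poisson kernel at $z$ is at most $M=2/(1-|z|)$. The set $I_u$ on which it exceeds $u$ is an open arc, the empty set or $\T$, and $\int_0^M|I_u|\,du=1$. By Fubini's theorem and Jensen's inequality,
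\[
P[\lambda](z)=\int_0^M\lambda(I_u)\,du\le c\int_0^M\kappa(|I_u|)\,du\le cM\kappa(1/M)=c\log(eM).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclicity}]
Testing the second inequality in (B) on $z^n$ gives $\mu(\{0<1-|z|\le1/n\})\lesssim n^{-1-\beta}$. Summing over $n=2^k$, we see that
\begin{equation}\label{moment}
\int_\D(1-|z|)^{-b}\,d\mu<\infty\quad\text{for some }b>0.
\end{equation}

For $\eps>0$, take $g$ from Proposition \ref{mass} and set $f_\eps=S_\nu/S_{g\,dm}$. As $g$ is bounded, $f_\eps\in S_\nu H^\infty\subseteq[S_\nu]$. The properties of $g$, and Lemma \ref{poisson} with $d\lambda=g\,dm-d\nu$, give
\[
f_\eps(0)=1,\qquad|f_\eps(z)|\le\Big(\frac{2e}{1-|z|}\Big)^{2\eps}\ \text{ in }\D,\qquad|f_\eps|=e^g\le e^{\eps W}\ \text{ a.e. on }\T.
\]
By Montel's theorem and the maximum principle, the first two relations force $f_\eps\to1$ in $\D$ as $\eps\to0$.

Put $s=t+1$. By \eqref{moment}, and since $e^W\omega=\max(1,\omega)$ wherever $\omega>0$, the functions $f_\eps$ with $s\eps\le\min(1,b/2)$ form a bounded subset of the reflexive space $L^s(\mu)$. Some sequence $f_{\eps_j}$ with $\eps_j\to0$ therefore converges weakly there. By Mazur's lemma, convex combinations of its tails converge in $L^s(\mu)$, and hence in $L^t(\mu)$. Their limit $f$ belongs to $[S_\nu]$ and equals $1$ in $\D$, so $1-f\in X_0$.

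If $X$ is a space of analytic functions, this says that $f=1$. In general, Lemma \ref{module} gives $\overline{S_\nu}(1-f)\in X_0$, and so $1-f\in S_\nu X\subseteq[S_\nu]$. In either case $1\in[S_\nu]$, and $S_\nu$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
Part (i) was proved in Section \ref{sec3}. For (ii), let $K$ be an associated set, and let $J\subsetneq\T$ be a closed arc disjoint from $F$. If $K\cap J$ is non-empty, it is a Beurling-Carleson set, since all but one of its complementary arcs are complementary arcs of $K$. It has Lebesgue measure zero, because $W=\infty$ almost everywhere on $J$. Thus $\nu_\K(K\cap J)=0$. Countably many such arcs cover $\T\setminus F$, so $\nu_\K(K\setminus F)=0$, and Theorem \ref{cyclicity} applies to the restriction of $\nu_\K$ to $\T\setminus F$.

For the last assertion, take $F=E$. There are polynomials $p_n$ with $p_nS_{\nu_\K|\T\setminus E}\to1$. Then $p_n\theta\to\theta_0$, and so $[\theta_0]\subseteq[\theta]$. The opposite inclusion holds because $\theta_0$ divides $\theta$.
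\end{proof}

\begin{remark}
It is noted in \cite[Section 5]{LM} that, when $\Po^t(\mu)$ is known to be a space of analytic functions, the cyclicity theorem requires only that $\int_\D|z|^{nt}d\mu$ decay like a negative power of $n$. The proof above covers this case too. Such decay implies \eqref{moment}, and Lemma \ref{module} is not needed when $X_0=\{0\}$.
\end{remark}

\end{document}
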